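\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Mixed matrix norms are NP-hard to approximate\\ unless $p=1$, $q=\infty$ or $p=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Outside the three cases in the title, we prove that computing the $p,q$ norm of an $N\times N$ matrix with entries $\pm1$ to inverse polynomial relative precision is NP-hard. This settles a conjecture of Steinberg, whose diagonal case is a theorem of Hendrickx and Olshevsky. We also rule out large approximation factors, assuming that 3SAT has no $2^{O(n^\gamma)}$-time algorithm with $\gamma<1$. The factor is $N^{C/\log\log N}$, for every $C$, when $p=q\ne1,2,\infty$, and $2^{(\log N)^{1-\epsilon}}$ for every nontrivial pair with $p<2$ or $q>2$. All reductions are deterministic.
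\end{abstract}

\section{Introduction}

For $p,q\in[1,\infty]$, the mixed norm of a real matrix $A$ is
\[ \|A\|_{p,q}=\max_{\|x\|_p\le1}\|Ax\|_q, \]
and the matrix $p$-norm is $\|A\|_p=\|A\|_{p,p}$. Throughout, exponents are fixed and are rational or infinite. A \emph{sign matrix} is a square matrix with entries $\pm1$, and $N$ denotes its order. An algorithm approximates a norm \emph{within a factor $R$} if its output lies between the norm and $R$ times the norm.

Three cases are easy. If $p=1$ we take the largest norm of a column, if $q=\infty$ the largest dual norm of a row, and if $p=q=2$ the largest singular value. Steinberg \cite{S05} conjectured that there are no others. Hendrickx and Olshevsky \cite{HO10} confirmed this for $p=q$. Our main result extends their theorem to every pair of exponents.

\begin{theorem}\label{main}
Let $p>1$, $q<\infty$ and $(p,q)\ne(2,2)$. Unless $P=NP$, no algorithm computes the $p,q$ norm of a sign matrix to relative error $\epsilon$ in time polynomial in $N$ and $1/\epsilon$.
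\end{theorem}

Our second result enlarges the known inapproximability factors, both on and off the diagonal. It uses the following hypothesis.

\medskip\noindent
(H) \emph{There is no $\gamma<1$ such that 3SAT on formulas with $n$ clauses can be decided in time $2^{O(n^\gamma)}$.}
\medskip

A hypothesis of this kind is used in \cite{Ba26} under the name weak ETH. The Exponential Time Hypothesis (ETH) itself has been announced to be false \cite{O26}, and we do not use it. A running time of $2^{o(n)}$ is compatible with (H), which to our knowledge is open.

\begin{theorem}\label{large}
Assume {\rm(H)}, and let $p>1$ and $q<\infty$.
\begin{enumerate}
\item[(a)] If $p\ne2,\infty$, then for every constant $C$, no polynomial-time algorithm approximates the $p$-norm of sign matrices within a factor $N^{C/\log\log N}$.
\item[(b)] If $p<2$ or $q>2$, then for every $\epsilon>0$, no polynomial-time algorithm approximates the $p,q$ norm of sign matrices within a factor $2^{(\log N)^{1-\epsilon}}$.
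\end{enumerate}
\end{theorem}

For the pairs $q\le2\le p$, a constant factor is achievable \cite{N98}. So under (H), every mixed norm either has a constant-factor approximation or has no approximation within $2^{(\log N)^{1-\epsilon}}$.

\subsection{Previous work}

NP-hardness was proved for $p>q$ in \cite{S05} and for $p=q$ in \cite{HO10}. Bhaskara and Vijayaraghavan \cite{BV11} showed that when $p\ge q$ and $2\notin[q,p]$, every constant factor is NP-hard. They also ruled out the factor $2^{(\log N)^{1-\epsilon}}$ unless NP has quasipolynomial-time algorithms. Their method takes $k$th tensor powers, with size $n^{O(k)}$ and gap $2^{\Theta(k)}$. Pushed to subexponential size, it yields $N^{c/\log\log N}$ for some fixed $c$ and stops there. Theorem~\ref{large}(a) passes this limit. It needs a stronger hypothesis than \cite{BV11}, and we do not improve the factor known on the diagonal under $P\ne NP$ alone.

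Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BG23} extended the results of \cite{BV11} to $p<q$ with $2\notin[p,q]$. Their reductions are randomized for general exponents.

Less was known for $p\le2\le q$. Barak, Brand\~ao, Harrow, Kelner, Steurer and Zhou \cite{BB12} proved that the $2,4$ norm is NP-hard to compute to inverse polynomial precision. They also ruled out the factor $2^{(\log N)^{1/2-\epsilon}}$ under ETH, by an argument with enough slack to work under (H). This is still the bound quoted in \cite{HT26}. Theorem~\ref{large}(b) raises the exponent $1/2$ to $1$ and covers the whole range. We know of no earlier proof of NP-hardness for general exponents in this range.

Several of our ingredients come from earlier work. The plan of building a matrix maximized at sign vectors is that of \cite{HO10}. Projecting onto linear constraints and composing with Euclidean embeddings follow \cite{BRS15,BG23}. Gaining from a nearly linear number of unordered repetitions is familiar from birthday repetition \cite{MR17}. Contracting one tensor factor at a time is a standard device in the study of unentangled quantum proofs \cite{HM13,BH13}. An affine test of proximity to the cube was recently used for the related problem of subspace distortion \cite{Bh26}.

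\subsection{Outline}

Section~\ref{diag} treats the diagonal, by restricting a tensor power to symmetric tensors. Section~\ref{gadget} contains the main construction: for each $r\ne2$, an explicit matrix whose $2,r$ norm is nearly attained at $2^d$ prescribed vectors and only close to them. Section~\ref{encode} encodes a formula as linear constraints on tensor products of these vectors. One tensor factor gives Theorem~\ref{main}, and many factors give Theorem~\ref{large}(b). Section~\ref{proofs} passes to sign matrices and completes the proofs.

We write $p'$ for the conjugate exponent of $p$, and recall that $\|A\|_{p,q}=\|A^T\|_{q',p'}$. A \emph{formula} is a 3-CNF formula, with repeated literals allowed. It is \emph{$\gamma$-far} if every assignment falsifies at least a fraction $\gamma$ of its clauses. We use two standard facts.

\medskip\noindent
(F1) \cite{D07} There are a constant $\gamma>0$ and a polynomial-time map from formulas with $n$ clauses to formulas with $\tilde n$ clauses, $n\le\tilde n\le n(\log n)^{O(1)}$. It sends satisfiable formulas to satisfiable ones, and unsatisfiable formulas to $\gamma$-far ones.

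\medskip\noindent
(F2) For fixed even $h\ge4$, one can list in time $D^{O(h)}$ a multiset of vectors in $\{\pm1\}^D$ whose uniformly random element $\xi$ has $h$-wise independent uniform coordinates. For $Z=\ip{\xi,y}$, the odd moments of order below $h$ vanish, and
\[ \E Z^2=\|y\|_2^2,\qquad \E Z^4=3\|y\|_2^4-2\|y\|_4^4,\qquad \E Z^j\le j^{j/2}\|y\|_2^j \]
for even $j\le h$. By H\"older's inequality,
\begin{equation}\label{khin}
3^{-1/2}\|y\|_2\le(\E|Z|^r)^{1/r}\le h^{1/2}\|y\|_2\qquad(1\le r\le h).
\end{equation}

\section{The $\|\cdot\|_p$ norm}\label{diag}

Fix $2<p<\infty$. We first need a constant gap at linear size. The following is a variant of the gadgets in \cite{HO10,BV11}.

\begin{proposition}\label{base}
For each $\gamma\in(0,1]$ there is $c_0>0$ with the following property. From a formula with $n$ clauses one can compute in polynomial time a rational matrix $B$ with at most $8n$ rows and columns, such that $\|B\|_p\ge1$ if the formula is satisfiable and $\|B\|_p\le e^{-c_0}$ if it is $\gamma$-far.
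\end{proposition}

\begin{proof}
A vector $x$ will have one coordinate $x_0$, one coordinate $x_v$ for each variable, and four private coordinates for each clause. For a clause $C$, define $x_C:\{0,1\}^3\to\R$ as follows. Its value at $0$ is $x_0$, its value at the unit vector $e_t$ is the coordinate of the $t$th variable of $C$, and its other four values are the private coordinates.

For $y:\{0,1\}^3\to\R$, let $\hat y(a)=\E_\alpha(-1)^{\ip{a,\alpha}}y(\alpha)$. Let $a^C\in\{0,1\}^3$ be the assignment to the three positions that makes all literals of $C$ false. Then
\[ T_C(y):=\sum_{a\ne a^C}|\hat y(a)|^p\le\Big(\sum_a\hat y(a)^2\Big)^{p/2}=(\E y^2)^{p/2}\le\E|y|^p. \]
Since $p>2$, equality holds throughout exactly when $y$ is a multiple of a character $(-1)^{\ip{a,\cdot}}$ with $a\ne a^C$. Consider
\[ \rho=\max_{x\ne0}\frac{\sum_CT_C(x_C)}{\sum_C\E|x_C|^p}. \]
Given a satisfying assignment $a$, set $x_0=1$ and $x_v=(-1)^{a_v}$, and complete each $x_C$ to a character. This shows that $\rho=1$.

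Now let the formula be $\gamma$-far. Call $y$ \emph{bad for $C$} if $|y(0)|^p\le\frac12\E|y|^p$, or if $(-1)^{a^C_t}y(0)y(e_t)\ge0$ for all $t$. The bad functions form a closed cone containing no nonzero case of equality. By compactness, $T_C(y)\le(1-c)\E|y|^p$ on this cone, where $c>0$ depends only on $p$.

Normalize $x$ so that the weights $\E|x_C|^p$ sum to $n$. If $|x_0|^p\le1/4$, then each clause that is not bad has weight below $1/2$, so the bad clauses have total weight at least $n/2$. Otherwise, choose an assignment $a$ with $(-1)^{a_v}x_0x_v\ge0$ for all $v$. Each clause it falsifies is bad and has weight at least $1/32$. In both cases $\rho\le1-c\gamma/32$.

The denominator of $\rho$ has the form $\sum_j\mu_j|x_j|^p$ with $\mu_j>0$. So $\rho^{1/p}$ is the $p$-norm of the matrix with rows $x\mapsto\hat x_C(a)$, $a\ne a^C$, after column $j$ is multiplied by $\mu_j^{-1/p}$. Round these multipliers up to rationals, with a small enough constant relative error, to obtain $B$.
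\end{proof}

The $k$th tensor power of $B$ has size about $n^k$. Its symmetric part has the same norm and is much smaller when $k$ is large.

\begin{lemma}\label{sym}
Let $B$ be as above and $1\le k\le n$. Put $M=(25n/k)^k$. In time polynomial in $M$ one can compute a rational matrix $B_k$ with at most $M$ rows and columns such that
\[ \tfrac12\|B\|_p^k\le\|B_k\|_p\le2\|B\|_p^k. \]
\end{lemma}

\begin{proof}
The operator $B^{\otimes k}$ is a product of $k$ direct sums of copies of $B$, so its norm is at most $\|B\|_p^k$. This value is attained at $x^{\otimes k}$, where $x$ is a maximizer for $B$. Hence the restriction of $B^{\otimes k}$ to symmetric tensors has norm $\|B\|_p^k$.

A symmetric tensor $X$ has one value $X_\beta$ for each multiset $\beta$ of $k$ indices, and $\|X\|_p^p=\sum_\beta o(\beta)|X_\beta|^p$, where $o(\beta)$ counts the orderings of $\beta$. Its image is symmetric, with values $\sum_\beta c_{\alpha\beta}X_\beta$. Here $c_{\alpha\beta}$ is the coefficient of $\prod_{j\in\beta}t_j$ in $\prod_{i\in\alpha}\sum_jB_{ij}t_j$. So the matrix with entries $o(\alpha)^{1/p}c_{\alpha\beta}\,o(\beta)^{-1/p}$ has $p$-norm $\|B\|_p^k$. Define $B_k$ by replacing each $o(\cdot)^{1/p}$ with its integer part. This changes the norm by a factor of at most $2$.

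There are at most $\binom{8n+k}{k}\le M$ multisets of size at most $k$. Multiplying the linear forms one at a time therefore computes the $c_{\alpha\beta}$ in the stated time.
\end{proof}

\section{A matrix with exponentially many near-maximizers}\label{gadget}

Fix $d\ge1$ and $0<\theta\le1/2$. Write vectors of $\R^{d+1}$ as $x=(x_0,z)$ with $z\in\R^d$. For $w\in\{\pm1\}^d$, define the unit vector
\[ u_w=\big(\sqrt{1-\theta^2},\ \theta w/\sqrt d\big). \]
For a unit vector $x$, put $\tau=\|z\|_2^2$ and $\Sigma=\|z\|_4^4-\tau^2/d\ge0$. We measure the distance of $x$ from the vectors $\pm u_w$ by
\begin{equation}\label{Delta}
\Delta(x)=\sum_{i=1}^d\Big(z_i^2-\frac{\theta^2}d\Big)^2=\Sigma+\frac{(\tau-\theta^2)^2}{d}\le2.
\end{equation}

\begin{proposition}\label{V}
Fix $r\in[1,\infty)$ with $r\ne2$. There are constants $c,C,\theta_0>0$ with the following property. Given $d$ and $\theta\le\theta_0$ with $1/\theta$ an integer, one can compute in time $(d/\theta)^{O(1)}$ a rational matrix $V_r$ such that, for all unit $x$ and all $w$,
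\[ \|V_rx\|_r^r\le1-c\Delta(x)+C\theta^6,\qquad\|V_ru_w\|_r^r\ge1-C\theta^6. \]
\end{proposition}

The difficult case is $r>2$, where the $r$-norm tends to favor concentrated vectors. We will add two functions of $x$. The first keeps $x$ close to $\pm e_0$, where Taylor expansions are accurate and bounded independence is enough. The second makes the coordinates of $z$ equal in size.

Let $r>2$ and $s=r/2$, and fix an even integer $h_0\ge\max(6,r)$. Take $h$-wise independent signs $\xi_{il}$, for $i\le d$ and $l\le L$, where $h\ge h_0$. For $0\le\varepsilon\le1$, define
\[ Y=L^{-1/2}\sum_{i,l}z_i\xi_{il},\qquad Z=\sum_iz_i\xi_{i1}, \]
\[ F_1(x)=\E\Big|x_0+\frac{Y}{\sqrt{r-1}}\Big|^r,\qquad F_2(x)=\E\big(x_0^2+(1+\varepsilon)Z^2\big)^s. \]
Set $a=\frac{r(r-2)}{4(r-1)}$ and $\beta=s(s-1)$. Both are positive.

\begin{lemma}\label{taylor}
For unit $x$, with implied constants depending only on $r$,
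\begin{align*}
F_1(x)&=1-a\tau^2+O(\tau^3+\tau^2/L)\qquad\text{if }\tau\le1/2,\\
F_2(x)&=1+s\varepsilon\tau+\beta(1-1/d)\tau^2-\beta\Sigma+O(\tau^3+\varepsilon\tau^2).
\end{align*}
\end{lemma}

\begin{proof}
For all real $y$ we have $|1+y|^r=\sum_{j\le5}\binom rjy^j+O(y^6+y^{h_0})$. Apply this to $y=Y/(x_0\sqrt{r-1})$. By (F2), the odd terms have mean zero, $\E Y^2=\tau$, and $\E Y^4=3\tau^2+O(\tau^2/L)$. Since $x_0^2=1-\tau$,
\[ F_1=(1-\tau)^s+s\tau(1-\tau)^{s-1}+\frac{r(r-2)(r-3)}{8(r-1)}\tau^2+O(\tau^3+\tau^2/L). \]
The first two terms sum to $1-\frac{r(r-2)}8\tau^2+O(\tau^3)$, which gives the first formula.

Next, $F_2=\E(1+y)^s$ with $y=(1+\varepsilon)Z^2-\tau\ge-1$. On this range, $(1+y)^s=1+sy+\frac\beta2y^2+O(|y|^3+|y|^{h_0/2})$. By (F2), the remainder has mean $O(\tau^3)$, while $\E y=\varepsilon\tau$ and $\E y^2=2\tau^2-2\|z\|_4^4+O(\varepsilon\tau^2)$. The second formula follows.
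\end{proof}

Away from $\pm e_0$ we use a strict form of Nelson's hypercontractive inequality \cite{Ne73} for affine functions.

\begin{lemma}\label{far}
For each $\tau_0>0$ there is an integer $j$, independent of $d$, such that $F_1(x)\le1-1/j$ whenever $h,L\ge j$ and $x$ is a unit vector with $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian and $H(v)=\E|x_0+\sqrt v\,g|^r$. The function $|\cdot|^r$ is twice continuously differentiable, so for $v>0$ the heat equation gives
\[ (H^{2/r})'=(r-1)H^{2/r-1}\,\E|x_0+\sqrt v\,g|^{r-2}<r-1, \]
where the last step is the strict Jensen inequality. Integrating, we get $H(\tau/(r-1))<1$ whenever $x_0^2+\tau=1$ and $\tau>0$.

Suppose the lemma fails for every $j$. Pass to a subsequence of counterexamples along which $(x_0,\tau)$ converges, say to $(\bar x_0,\bar\tau)$. Each fixed moment of $Y$ eventually equals the same moment of a fully independent sum of signs, with coefficients at most $L^{-1/2}\to0$ in size. So the moments of $Y$ converge to those of $\sqrt{\bar\tau}\,g$. Hence $Y$ converges in distribution, with bounded moments of every order. It follows that $F_1$ tends to $\E|\bar x_0+\sqrt{\bar\tau/(r-1)}\,g|^r<1$, a contradiction.
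\end{proof}

\begin{proof}[Proof of Proposition~\ref{V}]
It is enough to construct a real matrix whose entries can be computed to inverse polynomial precision. Rounding them then changes $\|V_rx\|_r^r$ by $O(\theta^6)$.

\emph{The case $r<2$.} Let $\mu_0=1-\theta^2$ and $\mu_i=\theta^2/d$ for $i\ge1$. Let $V_r$ be diagonal with entries $\mu_i^{1/r-1/2}$, so that $\|V_ru_w\|_r=1$. For $y\ge0$, the weighted arithmetic-geometric mean inequality gives
\[ y^r\le(2-r)y+(r-1)y^2=1+\tfrac r2(y^2-1)-\big(1-\tfrac r2\big)(y-1)^2. \]
Take $y=|x_i|/\sqrt{\mu_i}$, multiply by $\mu_i$, and sum over $i$:
\[ \|V_rx\|_r^r\le1-\big(1-\tfrac r2\big)\sum_i(|x_i|-\sqrt{\mu_i})^2\le1-\tfrac{2-r}8\Delta(x). \]

\emph{The case $r>2$.} For a constant $0<\lambda\le\min(1,a/(2\beta))$, to be chosen below, put
\[ a'=a-\lambda\beta(1-1/d)\in[a/2,a],\qquad\varepsilon=\frac{2a'\theta^2}{\lambda s},\qquad L=\theta^{-2}, \]
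\[ F=F_1+\lambda F_2,\qquad\Lambda=1+\lambda+a'\theta^4. \]
Provided $\varepsilon\le1$, Lemma~\ref{taylor} gives, for $\tau\le1/2$,
\begin{equation}\label{expand}
\big|F(x)-\Lambda+a'(\tau-\theta^2)^2+\lambda\beta\Sigma\big|\le C_1(\tau^3+\theta^6).
\end{equation}
Here $C_1$ depends only on $r$, because $\lambda\varepsilon=O(\theta^2)$ and $\theta^2\tau^2\le\tau^3+\theta^6$. The same lemma gives $F_2\le C_2$ on the whole unit sphere, where $C_2$ also depends only on $r$.

We now fix the constants in order. Let $\tau_0=\min(1/2,a/(16C_1))$, and take $j$ from Lemma~\ref{far}. Take an even $h\ge\max(j,h_0)$, and a rational $\lambda$ as above with $\lambda\le1/(2jC_2)$. Finally, take $\theta_0\le1/2$ so small that $\theta\le\theta_0$ implies $\varepsilon\le1$, $L\ge j$ and $\theta^2\le\tau_0$.

If $\tau\le\tau_0$, then
\[ C_1\tau^3\le4C_1|\tau-\theta^2|^3+4C_1\theta^6\le\tfrac a4(\tau-\theta^2)^2+4C_1\theta^6. \]
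So \eqref{expand} and \eqref{Delta} give $F(x)\le\Lambda-\min(a/4,\lambda\beta)\Delta(x)+5C_1\theta^6$. If $\tau\ge\tau_0$, then
\[ F(x)\le1-\frac1{2j}\le\Lambda-\frac{\Delta(x)}{4j}. \]
At $x=u_w$ we have $\tau=\theta^2$ and $\Sigma=0$, so $F(u_w)\ge\Lambda-2C_1\theta^6$. Thus $F/\Lambda$ satisfies both required inequalities.

It remains to write $F/\Lambda$ as $\|V_rx\|_r^r$, up to an error $O(\theta^6)$. By (F2), the expectations are averages over $(d/\theta)^{O(1)}$ sample points. Each sample point gives one row for $F_1$. For $F_2$, note that $(y_1^2+y_2^2)^s$ is a constant multiple of the average of $|y_1\cos\phi+y_2\sin\phi|^r$ over $\phi\in[0,2\pi]$. The integrand is Lipschitz in $\phi$, so $\theta^{-6}$ equally spaced angles give relative error $O(\theta^6)$. Take $y_1=x_0$ and $y_2=\sqrt{1+\varepsilon}\,Z$, and use one row for each angle and sample point.
\end{proof}

\section{Encoding a formula}\label{encode}

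Represent truth values by $\pm1$. To a clause with literals $\sigma_1y_1,\sigma_2y_2,\sigma_3y_3$, where $\sigma_t=\pm1$, associate the equation
\begin{equation}\label{clause}
\sigma_1y_1+\sigma_2y_2+\sigma_3y_3+y'+y''-y_*=0.
\end{equation}
The variables $y',y''$ are private to the clause, and $y_*$ is common to all clauses. Changing all signs lets us assume $y_*=1$. So a set of clauses is satisfiable if and only if its equations have a solution in signs.

Suppose there are $mb$ clauses, divided into $m$ blocks of $b$ clauses each. Put $d=6b$. Give each block a copy of $\R^{d+1}$, whose coordinates $1,\dots,d$ stand for the occurrences of variables in its equations. Define three kinds of \emph{constraint vectors}:
\begin{enumerate}
\item[(i)] for each equation \eqref{clause}, the vector $f\in\R^{d+1}$ of its six coefficients;
\item[(ii)] for occurrences $i\ne j$ of one variable in the same block, $f=e_i-e_j$;
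\item[(iii)] for occurrences $i,j$ of one variable in different blocks, $f=e_i\otimes e_0-e_0\otimes e_j$.
\end{enumerate}
For a set $S$ of blocks, let $W_S\subseteq(\R^{d+1})^{\otimes S}$ consist of the tensors whose contraction with every constraint vector supported on blocks of $S$ is zero. Let $W$ be this space for the set of all blocks, and let $\Pi$ be the orthogonal projection onto $W$. The rational matrix $\Pi$ can be computed in time $d^{O(m)}$.

Two properties follow from the definition. A solution of all the equations gives a sign vector $w_\alpha$ for each block $\alpha$, and $\bigotimes_\alpha u_{w_\alpha}\in W$. Also, contracting $X\in W_S$ with any vector in the factor $\alpha$ gives an element of $W_{S\setminus\{\alpha\}}$.

For a unit tensor $X\in W_S$ and $\alpha\in S$, fix a singular value decomposition
\[ X=\sum_{l=0}^d\sqrt{\lambda_l}\;x_l\otimes Y_l. \]
Here the $x_l$ form an orthonormal basis of the factor $\alpha$, the $Y_l$ with $\lambda_l>0$ are orthonormal, and $\sum_l\lambda_l=1$. Define
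\[ D_\alpha(X)=\sum_l\lambda_l\Delta(x_l),\qquad\delta=\frac{\theta^4}{100d^2}. \]
When $S$ is a single block, $D_\alpha(X)=\Delta(X)$.

\begin{lemma}\label{decode}
If a unit tensor $X\in W_S$ has $D_\alpha(X)\le\delta$ for all $\alpha\in S$, then the clauses in the blocks of $S$ are simultaneously satisfiable.
\end{lemma}

\begin{proof}
Fix $\alpha$. At most one of the orthonormal vectors $x_l$ has squared zeroth coordinate above $1/2$. Each of the others has $\tau\ge1/2$, and so has $\Delta\ge1/(16d)$ by \eqref{Delta}. Their total weight is therefore at most $16d\delta$. Hence the exceptional vector $x=(x_0,z)$ exists, has weight at least $1-16d\delta\ge1/2$, and satisfies $\Delta(x)\le2\delta$.

We may assume $x_0>0$. Let $w_\alpha$ be a sign vector agreeing with the signs of $z$, and put $u_\alpha=u_{w_\alpha}$. Then
\[ \|z-\theta w_\alpha/\sqrt d\|_2^2=\sum_i(|z_i|-\theta/\sqrt d)^2\le\frac d{\theta^2}\Delta(x). \]
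Since $\sqrt\tau\le x_0$ and $\theta\le\sqrt{1-\theta^2}$, we also have
\[ |x_0-\sqrt{1-\theta^2}|\le|\sqrt\tau-\theta|\le\|z-\theta w_\alpha/\sqrt d\|_2. \]
So $\|x-u_\alpha\|_2^2\le4d\delta/\theta^2$. Let $Q_\alpha$ be the projection onto $u_\alpha$ in the factor $\alpha$. Using $\ip{x,u_\alpha}^2\ge1-\|x-u_\alpha\|_2^2$, we get
\[ \|X-Q_\alpha X\|_2^2\le16d\delta+\frac{4d\delta}{\theta^2}\le\eta:=\frac{\theta^2}{10d}. \]

Now let $f$ be a constraint vector on one or two blocks of $S$. Let $U$ be the tensor product of the corresponding vectors $u_\alpha$, and $Q$ the product of the corresponding projections. These projections commute, so $\|X-QX\|_2^2\le2\eta$. Moreover $QX=U\otimes Y$ with $\|Y\|_2^2\ge1-2\eta$. The contraction of $X$ with $f$ vanishes, so $|\ip{f,U}|\,\|Y\|_2\le\|f\|_2\sqrt{2\eta}$. Therefore
\[ \frac{\ip{f,U}^2}{\|f\|_2^2}\le\frac{2\eta}{1-2\eta}<\frac{\theta^2}{2d}. \]
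If the signs $w_\alpha$ violated the relation expressed by $f$, the left side would be at least $2\theta^2/(3d)$ in case (i), $2\theta^2/d$ in case (ii), and $2\theta^2(1-\theta^2)/d$ in case (iii). Each of these exceeds $\theta^2/(2d)$. So the signs are consistent and solve all the equations in $S$.
\end{proof}

From now on $\theta=1/(Kd)$, where $K$ is a large integer constant. Let $c,C$ be constants valid in Proposition~\ref{V} for the exponents in use, and put $\omega=C\theta^6$. Then $\delta=\Theta(d^{-6})$, and $\omega/\delta=100C/K^2$ is as small a constant as we wish. We also set $V_2=I$.

\begin{proposition}\label{one}
Let $p>1$, $q<\infty$ and $(p,q)\ne(2,2)$. Use a single block, and put $A=V_q\Pi V_{p'}^T$. If the formula is satisfiable, then $\|A\|_{p,q}\ge1-6\omega$. Otherwise, for $K$ large enough, $\|A\|_{p,q}\le1-7\omega$.
\end{proposition}

\begin{proof}
For $r\in\{q,p'\}$ we have $\|V_r\|_{2,r}\le1+\omega$ and $\|V_ru_w\|_r\ge1-\omega$.

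Suppose the formula is satisfiable, and take $u=u_w\in W$. Choose $y,x$ with $\|y\|_{q'}=\|x\|_p=1$ such that $\ip{y,V_qu}=\|V_qu\|_q$ and $\ip{x,V_{p'}u}=\|V_{p'}u\|_{p'}$. The vectors $g=V_q^Ty$ and $g'=V_{p'}^Tx$ have Euclidean norm at most $1+\omega$, and inner product at least $1-\omega$ with $u$. Their components orthogonal to $u$ thus have squared norm at most $4\omega$. Since $\Pi u=u$,
\[ \ip{y,Ax}=\ip{\Pi g,\Pi g'}\ge(1-\omega)^2-4\omega\ge1-6\omega. \]

Suppose the formula is unsatisfiable. Some $r\in\{q,p'\}$ differs from $2$. By Lemma~\ref{decode}, every unit $x\in W$ has $\Delta(x)>\delta$. So for large $K$ we have $\|V_r\Pi\|_{2,r}\le1-(c\delta-\omega)/r$. By duality and $\Pi^2=\Pi$,
\[ \|A\|_{p,q}\le\|V_q\Pi\|_{2,q}\,\|V_{p'}\Pi\|_{2,p'}\le1+2\omega-c\delta/r\le1-7\omega.\qedhere \]
\end{proof}

With many blocks the losses multiply. The point is that we may choose which factor to contract after seeing the tensor.

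\begin{proposition}\label{many}
Let $2<q<\infty$ and $A=V_q^{\otimes m}\Pi$. If the formula is satisfiable, then $\|A\|_{2,q}^q\ge(1-\omega)^m$. If it is $\gamma$-far, then $\|A\|_{2,q}^q\le\exp(\omega m-c\delta\gamma m)$.
\end{proposition}

\begin{proof}
For the first claim, evaluate $A$ at $\bigotimes_\alpha u_{w_\alpha}$.

For the second, let $\Lambda_j$ be the maximum of $\|V_q^{\otimes S}X\|_q^q$ over all sets $S$ of $j$ blocks and all $X\in W_S$ with $\|X\|_2\le1$. Put $\Lambda_0=1$. Take a unit $X\in W_S$ and any $\alpha\in S$. Let $v_i$ be the rows of $V_q$, and let $X_i\in W_{S\setminus\{\alpha\}}$ be the contraction of $X$ with $v_i$ in the factor $\alpha$. Then $\|X_i\|_2^2=\sum_l\lambda_l\ip{v_i,x_l}^2$. By the convexity of $t\mapsto t^{q/2}$ and Proposition~\ref{V},
\begin{align*}
\|V_q^{\otimes S}X\|_q^q&=\sum_i\|V_q^{\otimes(S\setminus\{\alpha\})}X_i\|_q^q\le\Lambda_{j-1}\sum_i\|X_i\|_2^q\\
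&\le\Lambda_{j-1}\sum_l\lambda_l\|V_qx_l\|_q^q\le\Lambda_{j-1}\big(1+\omega-cD_\alpha(X)\big).
\end{align*}
Hence $\Lambda_j\le e^{\omega}\Lambda_{j-1}$ for every $j$.

If $j>(1-\gamma)m$, the clauses in $S$ are not simultaneously satisfiable. Lemma~\ref{decode} then supplies a block $\alpha$ with $D_\alpha(X)>\delta$, and so $\Lambda_j\le e^{\omega-c\delta}\Lambda_{j-1}$. At least $\gamma m$ values of $j$ are of this kind. Since $\|A\|_{2,q}^q=\Lambda_m$, the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{large}}\label{proofs}

We first show that sign matrices are as hard as rational ones.

\begin{lemma}\label{sign}
Let $p>1$ and $q<\infty$. Let $A\ne0$ be a rational matrix with at most $M$ rows and columns, and let $0<\epsilon\le1/2$. In time polynomial in $1/\epsilon$ and the size of $A$, one can compute a sign matrix $A'$ of order $(M/\epsilon)^{O(1)}$ and an explicit scalar $\nu>0$ such that
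\[ \big|\nu\|A'\|_{p,q}-\|A\|_{p,q}\big|\le\epsilon\|A\|_{p,q}. \]
\end{lemma}

\begin{proof}
Pad $A$ with zeros to size $M\times M$, and scale it so that $\max|A_{ij}|=1$. Then $\|A\|_{p,q}\ge1$. Put $t=\max(2,p',q)$, and take the least prime $\ell\ge(3M^2/\epsilon)^t$. Choose functions $\phi_{ij}:\mathbb F_\ell\to\{\pm1\}$ with mean within $2/\ell$ of $A_{ij}$. Form $A'$ by replacing the entry $A_{ij}$ with the block $(\phi_{ij}(x\cdot y))_{x,y\in\mathbb F_\ell^2}$.

Write this block as $A_{ij}\mathbf J+E_{ij}$, where $\mathbf J$ is the all-ones matrix. Regard $E_{ij}$ as an integral kernel for the uniform probability measure on $\mathbb F_\ell^2$. Its $L_1\to L_\infty$ norm is at most $2$. For $k\ne0$, the kernel $\exp(2\pi\mathrm i\,k\,x\cdot y/\ell)$ has $L_2\to L_2$ norm $1/\ell$. The absolute values of the Fourier coefficients of $\phi_{ij}$ sum to at most $\sqrt\ell$. So the $L_2\to L_2$ norm of $E_{ij}$ is at most $2/\ell+\ell^{-1/2}\le3\ell^{-1/2}$.

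By the Riesz--Thorin theorem, the $L_{t'}\to L_t$ norm of $E_{ij}$ is at most $3\ell^{-1/t}$. The same bound holds from $L_p$ to $L_q$, since $t'\le p$ and $q\le t$. With $\nu=\ell^{-2/q-2/p'}$, this says that $\nu\|E_{ij}\|_{p,q}\le3\ell^{-1/t}$. Also $\nu\|A\otimes\mathbf J\|_{p,q}=\|A\|_{p,q}$. Summing over the $M^2$ blocks bounds the total error by $\epsilon$.
\end{proof}

In the reductions below, a zero matrix can arise only from an unsatisfiable formula, which we then reject directly.

\begin{proof}[Proof of Theorem~\ref{main}]
Given a formula with $n$ clauses, build the matrix of Proposition~\ref{one} in polynomial time. Its two thresholds differ by $\omega=\Theta(n^{-6})$. Apply Lemma~\ref{sign} with $\epsilon=\omega/10$. Computing the norm of the resulting sign matrix to relative error $\omega/10$ then decides satisfiability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
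Suppose the algorithm exists. Given a formula with $n$ clauses, apply (F1) to obtain one with $\tilde n$ clauses. Below, $\kappa\in(0,1/2)$ is a small rational constant and $n$ is large.

(a) By transposition we may assume $p>2$. Take $k=\lceil\tilde n^{1-\kappa}\rceil$, and apply Proposition~\ref{base}, Lemma~\ref{sym}, and Lemma~\ref{sign} with $\epsilon=1/2$. We obtain a sign matrix of order at most
\[ N_0=\exp(C_3\kappa k\log\tilde n), \]
where $C_3$ depends only on $p$. The thresholds for the satisfiable and unsatisfiable cases differ by a factor of at least $e^{c_0k}/12$.

Since $\log\log N_0\ge\log k\ge\frac12\log\tilde n$, the approximation factor is at most $\exp(2CC_3\kappa k)$. Choose $\kappa<c_0/(4CC_3)$. The algorithm then decides satisfiability in time $N_0^{O(1)}=2^{O(n^{1-\kappa/2})}$, contradicting (H).

(b) By transposition we may assume $q>2$, and we may assume $\epsilon<1$. Take $\kappa\le\epsilon/7$, $b=\lceil\tilde n^\kappa\rceil$ and $m=\lceil\tilde n/b\rceil$. Repeat fewer than $b$ clauses so that there are exactly $mb$. A $\gamma$-far formula remains $\gamma/2$-far. For a large enough constant $K$, Proposition~\ref{many} gives a matrix $A$ of size $b^{O(m)}$ whose two thresholds for $\|A\|_{2,q}$ differ by a factor
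\[ \exp(\Omega(m/b^6))=\exp(\Omega(\tilde n^{1-7\kappa})). \]

To change the first exponent, fix an even $h\ge\max(4,p')$. Let $J$ be the matrix whose $R$ rows are the vectors of (F2), with $D$ the number of columns of $A$. By \eqref{khin}, $R^{-1/p'}\|Jy\|_{p'}$ is within constant factors of $\|y\|_2$. Hence
\[ R^{-1/p'}\|AJ^T\|_{p,q}=R^{-1/p'}\|JA^T\|_{q',p'} \]
is within constant factors of $\|A^T\|_{q',2}=\|A\|_{2,q}$.

Apply Lemma~\ref{sign} to $AJ^T$ with relative error $1/2$. The resulting sign matrix has $\log N=O(\tilde n^{1-\kappa}\log\tilde n)$, so $(\log N)^{1-\epsilon}=o(\tilde n^{1-7\kappa})$. The algorithm therefore decides satisfiability in time $2^{O(n^{1-\kappa/2})}$, again contradicting (H).
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} completes the list of mixed norms that can be computed in polynomial time, assuming $P\ne NP$. We close with the scope and limits of the quantitative results.

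\begin{itemize}
\item The reductions are unconditional. For instance, a polynomial-time approximation of the $p$-norm within $N^{C/\log\log N}$ would solve 3SAT in time $2^{O(n^{1-c/C})}$ for large $C$, where $c>0$ depends only on $p$.

\item Taking $k$ constant in Lemma~\ref{sym} shows that the constant-factor NP-hardness of \cite{BV11} holds for sign matrices. We have not proved hardness within a fixed power $N^c$, nor NP-hardness within a factor that grows with $N$.

\item For $p\le2\le q$, we have not proved NP-hardness within a constant factor. Our reduction reaches a constant gap at size $2^{O(n^{6/7}(\log n)^{O(1)})}$. In the special case of a constant gap for the $2,4$ norm, the reduction of \cite{BB12} is smaller.
\end{itemize}

\end{document}
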